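\documentclass[11pt,a4paper,fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[top=.8in,bottom=1in,left=1in,right=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Qp}{\mathcal Q_p}
\newcommand{\HF}{\mathcal H_F}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of sharp estimates for the first Dirichlet eigenvalue of the anisotropic $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the anisotropic Hersch, Payne and Payne--Stakgold inequalities of Della Pietra, di Blasio and Gavitone, and of the gradient bound behind them. It covers every $1<p<+\infty$, and it treats convex domains and $C^2$ domains with nonnegative anisotropic mean curvature together. The gradient bound is obtained by comparing a solution with one of its translates at a single point. We do not differentiate the equation, and we use no boundary barrier, Hopf lemma or approximation of the domain.

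\medskip
\textsc{Keywords:} anisotropic $p$-Laplacian, inradius, torsion function, two-point functions

\medskip
\textsc{MSC 2020: 35P30, 35B50, 49Q10}
\end{abstract}

\section{Introduction}

Let $N\ge2$, $1<p<+\infty$, and let $F\in C^{3,\beta}(\R^N\setminus\{0\})$ be a norm such that $[F^p]_{\xi\xi}$ is positive definite away from the origin. On a bounded domain $\Omega\subset\R^N$, the anisotropic $p$-Laplacian has first Dirichlet eigenvalue
\[
\lambda_F(p,\Omega)=\min_{\varphi\in W^{1,p}_0(\Omega)\setminus\{0\}}
\frac{\int_\Omega F^p(\nabla\varphi)\,dx}{\int_\Omega|\varphi|^p\,dx}.
\]
We call a bounded domain \emph{admissible} if it is convex, or if it is of class $C^2$ and its boundary has nonnegative anisotropic mean curvature. For such domains Della Pietra, di Blasio and Gavitone \cite{ddg} established three estimates. The first is the Hersch inequality
\begin{equation}\label{H}
\lambda_F(p,\Omega)\ge\left(\frac{\pi_p}{2}\right)^p\frac1{R_F(\Omega)^p},
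\qquad \pi_p:=2(p-1)^{\frac1p}\int_0^1\frac{dt}{(1-t^p)^{1/p}},
\end{equation}
where $R_F(\Omega)$ is the anisotropic inradius. The second is the Payne inequality
\begin{equation}\label{P}
\lambda_F(p,\Omega)\,M_{v_\Omega}^{p-1}\ge\left(\frac{p-1}{p}\right)^{p-1}\left(\frac{\pi_p}{2}\right)^p,
\end{equation}
where $M_{v_\Omega}$ is the maximum of the torsion function. The third is the Payne--Stakgold bound for the efficiency ratio of a first eigenfunction $u$,
\begin{equation}\label{E}
E_F(p,\Omega):=\frac{\|u\|_{p-1}}{|\Omega|^{\frac1{p-1}}\|u\|_\infty}
\le(p-1)^{-\frac1p}\left(\frac2{\pi_p}\right)^{\frac1{p-1}}.
\end{equation}
They also showed that \eqref{H} and \eqref{P} are optimal. Our purpose is to prove all these statements more simply, under the same hypotheses.

For the Laplacian, \eqref{H} goes back to Hersch \cite{he} and Protter \cite{pr}, \eqref{P} to Payne \cite{pay}, and \eqref{E} to Payne and Stakgold \cite{ps}. For the Euclidean $p$-Laplacian, \eqref{H} is in \cite{kaj}. In \cite{ddg} the three estimates follow from a gradient bound obtained by the $\mathcal P$-function method \cite{sp}. That proof rests on a differential inequality of Cozzi, Farina and Valdinoci \cite{cfv}, which involves third derivatives of the solution. It also uses second derivatives on $\de\Omega$, the Hopf lemma for both the solution and the $\mathcal P$-function, and a smoothing of convex domains.

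Other proofs are known for parts of the result. On convex sets, Hersch inequalities follow from a polyhedral decomposition \cite{bgm,br}. One may also use the superharmonicity of the distance function, whose proof for mean convex domains has to deal with its singular set \cite{lll}. For the Laplacian on convex sets, Della Pietra \cite{dp} has recently derived refinements of all three estimates from an improved log-concavity theorem for $u$.

The closest work to ours is that of Andrews and Xiong \cite{ax}, from which we take the two-point function $z(x)-z(y)-\operatorname{dist}(x,y)$, where $z$ is the solution composed with the inverse of a one-dimensional profile. They obtain gradient bounds for viscosity solutions on manifolds, with extensions to anisotropic equations and to Dirichlet problems. The Dirichlet case relies on separate estimates near the boundary; see also \cite{ac}, where such estimates use the curvature of the level sets of the anisotropic distance.

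Here that separate step disappears. If one of the two maximizing points lies on $\de\Omega$, then a translate of the level set through the other point touches $\de\Omega$ from inside, and this already contradicts the equation at the interior point. Hence we never differentiate the distance from the boundary, nor the solution at the boundary, and corners cause no difficulty. Moreover, a single explicit profile serves for both the interior and the boundary case. The maximum can only occur where the gradient is nonzero, so ordinary calculus suffices. Inequality \eqref{H} is then immediate, and \eqref{P} and \eqref{E} follow by testing the equation. Apart from the existence and standard regularity of solutions, the proof is self-contained.

Section 2 collects the definitions and a comparison of curvatures. The gradient bound is proved in Section 3. In Section 4 we deduce \eqref{H}, \eqref{P}, \eqref{E} and the optimality of the first two.

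\section{Notation and preliminaries}

We write $q=p/(p-1)$ and
\[
A(\xi)=\frac1p\nabla_\xi[F^p](\xi)=F^{p-1}(\xi)F_\xi(\xi),\qquad \Qp w=\dive A(\nabla w),
\]
with $A(0)=0$. The field $A$ is strictly monotone and positively $(p-1)$-homogeneous, and $\langle A(\xi),\xi\rangle=F^p(\xi)$.

The polar norm is $F^o(h)=\max_{F(\xi)=1}\langle\xi,h\rangle$, and $F$ is in turn the polar of $F^o$. Since $\{F\le1\}$ is strictly convex, $F^o$ is differentiable at each $h\ne0$, and its gradient is the maximizing $\xi$. By the Lagrange rule,
\begin{equation}\label{dual}
\xi=\nabla F^o(h)\quad\Longrightarrow\quad F(\xi)=1,\qquad F_\xi(\xi)=\frac{h}{F^o(h)}.
\end{equation}
The anisotropic inradius is $R_F(\Omega)=\max_{x\in\overline\Omega}\min_{y\in\de\Omega}F^o(x-y)$.

\subsection{Anisotropic mean curvature}

If $z$ is of class $C^2$ and $\nabla z\neq0$, its level sets have anisotropic mean curvature
\[
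\HF[z]=-\dive F_\xi(\nabla z)=-\tr\big(F_{\xi\xi}(\nabla z)\nabla^2z\big).
\]
For a $C^2$ domain, the anisotropic mean curvature of $\de\Omega$ is $\HF[\rho]$, where $\rho$ is a local defining function, positive in $\Omega$. The product rule gives
\begin{equation}\label{split}
\Qp z=-\HF[z]+(p-1)\big\langle\nabla^2z\,F_\xi(\nabla z),F_\xi(\nabla z)\big\rangle
\qquad\text{at points where }F(\nabla z)=1.
\end{equation}
The curvature assumption is used only through the following familiar comparison.

\begin{lem}\label{touch}
Let $\Omega$ be admissible and $y\in\de\Omega$. Let $\zeta$ be a $C^2$ function near $y$, with $\zeta(y)=0$, $\nabla\zeta(y)\ne0$, and $\zeta\le0$ outside $\Omega$. Then $\HF[\zeta](y)\ge0$.
\end{lem}

\begin{proof}
Near $y$ there is a $C^2$ function $\rho$, positive in $\Omega$, with $\rho(y)=0$, $\nabla\rho(y)\ne0$ and $\HF[\rho](y)\ge0$. Indeed, we take an affine function in the convex case and a defining function in the $C^2$ case. On $\{\rho\le0\}$ the function $\zeta$ has a local maximum at $y$. The first and second order Lagrange conditions give $c>0$ such that
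\[
\xi:=\nabla\zeta(y)=c\nabla\rho(y),\qquad \nabla^2\zeta(y)\le c\nabla^2\rho(y)\quad\text{on }\xi^\perp .
\]
The matrix $F_{\xi\xi}(\xi)$ is positive semidefinite and annihilates $\xi$. Therefore $\HF[\zeta]\ge\HF[c\rho]=\HF[\rho]\ge0$ at $y$.
\end{proof}

\subsection{The eigenfunction and the torsion function}

Let $f\in C^0([0,+\infty[)\cap C^1(]0,+\infty[)$ be nonnegative. By a solution of
\begin{equation}\label{pb}
-\Qp w=f(w)\ \text{ in }\Omega,\qquad w>0\ \text{ in }\Omega,\qquad w=0\ \text{ on }\de\Omega,
\end{equation}
we mean a bounded weak solution in $W^{1,p}_0(\Omega)$. We use the classical regularity theory \cite{lu,to} in this form: if $\Omega$ is a bounded Lipschitz domain, then $w\in C(\overline\Omega)\cap C^1(\Omega)$, $w$ vanishes on $\de\Omega$, and $w$ is of class $C^2$ in $\{x\in\Omega:\nabla w(x)\ne0\}$.

A positive first eigenfunction $u$ solves \eqref{pb} with $f(s)=\lambda_F(p,\Omega)s^{p-1}$, and every first eigenfunction is a multiple of it \cite{bfk}. The torsion function $v_\Omega$ is the solution with $f=1$.

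\section{The two-point function}

Inequality \eqref{grad} below is the bound $\mathcal P\le0$ of \cite[Theorem 4.2]{ddg}.

\begin{thm}\label{main}
Let $\Omega$ be admissible, let $w$ solve \eqref{pb}, and put $M=\max w$. Then
\begin{equation}\label{grad}
F^p(\nabla w)\le q\int_w^Mf(t)\,dt\quad\text{in }\Omega,
\end{equation}
and
\begin{equation}\label{rad}
\int_0^M\left(q\int_s^Mf(t)\,dt\right)^{-\frac1p}ds\le R_F(\Omega).
\end{equation}
\end{thm}

\begin{proof}
Fix $\eps>0$, extend $w$ by zero to $\R^N$, and set
\[
a(s)=\left(\eps+q\int_s^M\big(f(t)+\eps\big)\,dt\right)^{\frac1p},\qquad
z(x)=\int_0^{w(x)}\frac{ds}{a(s)}.
\]
The function $a\in C^1([0,M])$ is positive and strictly decreasing, and $(p-1)a^{p-1}a'=-(f+\eps)$. Taking the divergence of $A(\nabla z)=a(w)^{1-p}A(\nabla w)$ in $\Omega\cap\{\nabla w\ne0\}$, we find
\[
\Qp z=a(w)^{1-p}\big[(f(w)+\eps)F^p(\nabla z)-f(w)\big].
\]
In particular,
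\begin{equation}\label{key}
\Qp z=\eps\,a(w)^{1-p}\qquad\text{at points of $\Omega$ where }F(\nabla z)=1.
\end{equation}
The right-hand side is \emph{positive} and \emph{strictly increasing in $w$}. We claim that this forces
\begin{equation}\label{lip}
Z(x,y):=z(x)-z(y)-F^o(x-y)\le0\qquad\text{for all }x,y\in\R^N.
\end{equation}

Suppose not. Since $z$ is continuous, nonnegative and compactly supported, $Z$ attains a positive maximum at some $(x_0,y_0)$. Then $w(x_0)>w(y_0)$, so $x_0\in\Omega$ and $h:=x_0-y_0\ne0$. Also $y_0\in\overline\Omega$, for otherwise moving $y_0$ towards $x_0$ would increase $Z$.

Varying $x$ alone, we get $\xi:=\nabla z(x_0)=\nabla F^o(h)$. By \eqref{dual} we have $F(\xi)=1$, so $z$ is $C^2$ near $x_0$ and \eqref{key} holds at $x_0$. Translating both points together, we get
\begin{equation}\label{transl}
\zeta(y):=z(y+h)-z(x_0)\le z(y)-z(y_0)\quad\text{for all }y,\text{ with equality at }y_0.
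\end{equation}

\emph{Case 1: $y_0\in\Omega$.} By \eqref{transl}, $\nabla z(y_0)=\xi$. Thus $z$ is $C^2$ near $y_0$ as well, and $\nabla^2z(x_0)\le\nabla^2z(y_0)$. At both points $\Qp z=\tr(A_\xi(\xi)\nabla^2z)$, so $\Qp z(x_0)\le\Qp z(y_0)$. This contradicts \eqref{key}, because $w(x_0)>w(y_0)$.

\emph{Case 2: $y_0\in\de\Omega$.} By \eqref{transl}, $\zeta\le0$ outside $\Omega$, and Lemma \ref{touch} gives $\HF[z](x_0)=\HF[\zeta](y_0)\ge0$. Moreover, $t\mapsto z(x_0+th)-(1+t)F^o(h)$ has a local maximum at $t=0$, so $\langle\nabla^2z(x_0)h,h\rangle\le0$. By \eqref{dual}, $F_\xi(\xi)$ is parallel to $h$. Hence \eqref{split} yields $\Qp z(x_0)\le0$, which again contradicts \eqref{key}.

This proves \eqref{lip}. It follows that $F(\nabla z)\le1$, that is, $F(\nabla w)\le a(w)$ in $\Omega$. Taking in \eqref{lip} a maximum point $x$ of $w$ and an $F^o$-nearest point $y\in\de\Omega$, we also obtain $\int_0^Mds/a(s)\le R_F(\Omega)$. Letting $\eps\downarrow0$ gives \eqref{grad} and, by monotone convergence, \eqref{rad}.
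\end{proof}

\begin{rem}
For \eqref{rad}, and hence for the Hersch inequality, it is enough to maximize $Z$ over the pairs with $y\notin\Omega$. Then only Case 2 occurs.
\end{rem}

\begin{rem}
If $\Omega$ is of class $C^2$, then $w\in C^1(\overline\Omega)$ by \cite{li}, and \eqref{grad} extends to $\de\Omega$ by continuity. We shall not need this.
\end{rem}

\section{Applications}

Under the dilation $\Omega\mapsto t\Omega$, the quantities $\lambda_F$, $R_F$, $M_{v_\Omega}$ and $E_F$ are multiplied by $t^{-p}$, $t$, $t^q$ and $1$ respectively. In proving \eqref{H}, \eqref{P} and \eqref{E} we may therefore assume
\[
\lambda_F(p,\Omega)=p-1,\qquad u>0,\qquad\max u=1.
\]
For $s\in[0,1]$ we put
\[
b(s)=(1-s^p)^{\frac1p},\qquad r(s)=\int_s^1\frac{dt}{b(t)},\qquad \ell=r(0)=(p-1)^{-\frac1p}\,\frac{\pi_p}2.
\]
The three inequalities then read, in order,
\begin{equation}\label{goal}
R_F(\Omega)\ge\ell,\qquad M_{v_\Omega}\ge\frac{\ell^q}q,\qquad (p-1)\,\ell\int_\Omega u^{p-1}dx\le|\Omega|.
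\end{equation}

\subsection{Anisotropic Hersch inequality}

\begin{thm}
Inequality \eqref{H} holds in every admissible domain.
\end{thm}

\begin{proof}
For $w=u$ and $f(s)=(p-1)s^{p-1}$ we have $q\int_s^1f\,dt=1-s^p$. Thus \eqref{rad} says that $\ell\le R_F(\Omega)$.
\end{proof}

\subsection{Bounds for the torsion function and the efficiency ratio}

Both remaining estimates come from one pointwise inequality for the weight $k=r/b^{p-1}$. Up to a constant factor, $k^{q-1}$ is the derivative of Payne's comparison function \cite{pay}, in the form used in \cite{ddg}. For $p=2$, a formula like \eqref{rep} below appears in \cite{dp}.

\begin{lem}
The function $k$ extends to a positive $C^1$ function on $[0,1]$ with $k(0)=\ell$. If $\Omega$ is admissible, then
\begin{equation}\label{weight}
(p-1)u^{p-1}k(u)-k'(u)F^p(\nabla u)\le1\quad\text{in }\Omega.
\end{equation}
\end{lem}

\begin{proof}
Clearly $k\in C^1([0,1[)$ and $k(0)=\ell$. We have
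\begin{equation}\label{bder}
(b^{p-1})'(s)=-(p-1)\frac{s^{p-1}}{b(s)}.
\end{equation}
For $0<s<1$, the substitution $\tau=(b(t)/b(s))^{p-1}$ in the integral $r(s)$ therefore gives
\begin{equation}\label{rep}
k(s)=\frac1{p-1}\int_0^1\big[1-(1-s^p)\tau^q\big]^{-\frac1q}d\tau.
\end{equation}
Hence $k$ is positive and $C^1$ up to $s=1$, and $k'\le0$. Differentiating $b^{p-1}k=r$ and multiplying by $-b$, we get
\[
(p-1)s^{p-1}k(s)-k'(s)(1-s^p)=1,
\]
which holds on all of $[0,1]$ by continuity. Since $F^p(\nabla u)\le1-u^p$ by \eqref{grad}, inequality \eqref{weight} follows.
\end{proof}

\begin{thm}
Inequality \eqref{P} holds in every admissible domain.
\end{thm}

\begin{proof}
Let $U=\int_0^uk^{q-1}ds\in W^{1,p}_0(\Omega)\cap C(\overline\Omega)$, so that $A(\nabla U)=k(u)A(\nabla u)$. Put $\eta=(U-v_\Omega)^+$. Testing the equation of $u$ with $k(u)\eta$ and using \eqref{weight}, we obtain
\begin{align*}
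\int_\Omega\langle A(\nabla U),\nabla\eta\rangle\,dx
&=\int_\Omega\big[(p-1)u^{p-1}k(u)-k'(u)F^p(\nabla u)\big]\eta\,dx\\
&\le\int_\Omega\eta\,dx=\int_\Omega\langle A(\nabla v_\Omega),\nabla\eta\rangle\,dx.
\end{align*}
The strict monotonicity of $A$ gives $\eta=0$, that is, $U\le v_\Omega$. Since $k^{q-1}=-r^{q-1}r'$, we conclude that
\[
M_{v_\Omega}\ge\max U=\int_0^1k^{q-1}ds=\frac{\ell^q}{q}.
\]
This is the second inequality in \eqref{goal}.
\end{proof}

\begin{thm}
Inequality \eqref{E} holds in every admissible domain.
\end{thm}

\begin{proof}
Testing the equation of $u$ with $\ell-k(u)\in W^{1,p}_0(\Omega)$ and using \eqref{weight}, we obtain
\[
(p-1)\,\ell\int_\Omega u^{p-1}dx=\int_\Omega\big[(p-1)u^{p-1}k(u)-k'(u)F^p(\nabla u)\big]dx\le|\Omega|.
\]
This is the third inequality in \eqref{goal}.
\end{proof}

\subsection{Optimality}

We now drop the normalization of the eigenvalue and use the usual product test functions on long boxes, as in \cite{br}.

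\begin{thm}
Let $\Omega_j=\,]-\ell,\ell[\,\times\,]-j,j[^{N-1}$. As $j\to+\infty$,
\[
\lambda_F(p,\Omega_j)R_F(\Omega_j)^p\to\left(\frac{\pi_p}2\right)^p,\qquad
\lambda_F(p,\Omega_j)M_{v_{\Omega_j}}^{p-1}\to\left(\frac{p-1}p\right)^{p-1}\left(\frac{\pi_p}2\right)^p.
\]
Hence the constants in \eqref{H} and \eqref{P} cannot be improved.
\end{thm}

\begin{proof}
With $f=1$, inequality \eqref{rad} reads $(qM_{v_\Omega})^{1/q}\le R_F(\Omega)$. Together with \eqref{P}, this gives
\begin{equation}\label{chain}
\left(\frac{\pi_p}2\right)^p\le q^{p-1}\lambda_F(p,\Omega_j)M_{v_{\Omega_j}}^{p-1}\le\lambda_F(p,\Omega_j)R_F(\Omega_j)^p.
\end{equation}
It remains to bound the last term from above.

The vector $h=F_\xi(e_1)$ satisfies $F^o(h)=1$ and $\langle h,e_1\rangle=F(e_1)$. Moving from any point of $\Omega_j$ along $h$ or $-h$, we see that $R_F(\Omega_j)\le\ell/F(e_1)$.

Define $\varphi:[-\ell,\ell]\to[0,1]$ by $r(\varphi(t))=|t|$. Then $\varphi(\pm\ell)=0$, $|\varphi'|=b(\varphi)$, and \eqref{bder} gives $-(|\varphi'|^{p-2}\varphi')'=(p-1)\varphi^{p-1}$. Hence $\int|\varphi'|^p\,dt=(p-1)\int\varphi^p\,dt$. Fix a nonzero $\chi\in C_0^\infty(]-1,1[^{N-1})$ and insert $\varphi(x_1)\chi(x'/j)$ in the Rayleigh quotient of $\Omega_j$. After rescaling $x'$, dominated convergence yields
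\[
\limsup_{j\to+\infty}\lambda_F(p,\Omega_j)\le(p-1)F(e_1)^p.
\]
The upper limit of the last term in \eqref{chain} is thus at most $(p-1)\ell^p=(\pi_p/2)^p$, and both limits follow.
\end{proof}

\end{document}
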